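\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Existence of anisotropic vortices and vortex stars in dipolar quantum droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a self-bound dipolar quantum droplet in free 3D space can carry a
vortex perpendicular to the atomic dipoles. Such states were previously known
only from simulations. They exist at every scattering length between zero and
the dipolar length, once the scaled atom number $N$ is large enough. They are
the first members of a family of vortex stars, whose wave functions vanish
exactly on $n$ straight unit-charge vortex lines crossing at the center of the
droplet. Every $n$ up to $N^{2/7}/(\ln N)^{2}$ occurs. Up to logarithms, each
line costs an energy of at most $N^{2/7}$, while the surface energy is
$N^{5/7}$. We also prove that these droplets never fragment: after any
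perturbation whose energy is small compared to the surface energy, all but a
vanishing fraction of the atoms stay together at all times. Orbital stability of
the vortex lines themselves is not established.
\end{abstract}

\maketitle

Quantum droplets (QDs) are dilute liquids in which mean-field attraction is
balanced by the Lee-Huang-Yang (LHY) repulsion \cite{Petrov}. They have been
observed in Bose-Einstein condensates of magnetic atoms \cite{Schmitt}, where
they are elongated along the polarization. For the corresponding
Gross-Pitaevskii equation (GPE), global well-posedness and the existence of
vortex-free ground states have been proved \cite{Luo}.

Self-trapped vortices are harder to obtain, because they tend to split into
fragments. Stable ones were found numerically in binary nonmagnetic condensates
\cite{Kartashov}, and their existence was proved for a local 2D model
\cite{Arora}. Recent computations address rotating vortex clusters \cite{Dong},
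dipolar QDs in toroidal traps \cite{Sanjay}, and pancake-shaped vortex QDs of
microwave-dressed molecules \cite{Zhao}.

For magnetic atoms in free space, a vortex parallel to the dipoles is unstable
\cite{Cidrim}. Li \textit{et al.} \cite{Li} discovered numerically that a vortex
perpendicular to them can be long-lived. For $^{164}$Dy, with dipolar length
$a_{\mathrm{dd}}=131a_{0}$, they obtained these anisotropic vortex QDs (AVQDs) at
scattering lengths $a_{s}>12a_{0}$. At $a_{s}>27a_{0}$ they found AVQDs that
survive for at least $100$ ms. They also found three-vortex bound states. To our
knowledge, no existence proof is available. The closest rigorous results concern
the local Ginzburg-Landau energy in a rigid strip or cylinder \cite{AS,AN}. There
Aftalion and Nguyen \cite{AN} constructed the solitonic vortex and the spoke
wheels that had been computed in Ref.~\cite{Chladni}. A QD has no such container,
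and its shape is set by a nonlocal interaction.

In this Letter, we prove that AVQDs exist in the whole range
$0<a_{s}<a_{\mathrm{dd}}$, extend them to self-bound states with arbitrarily many
vortex lines, and exclude their fragmentation for all times. The symmetry classes
and the final sign argument follow Ref.~\cite{AN}. The new task is to show that an
energy minimizer in such a class neither falls apart nor degenerates into a
currentless state with a nodal plane. We do this by separating three energy
scales. Up to logarithms, splitting costs $N^{5/7}$, a nodal plane across the QD
costs at least $N^{4/7}$, and a vortex line costs at most $N^{2/7}$.

We use the model of Ref.~\cite{Li} without losses, with the dipoles along $x$:
\begin{equation}
i\hbar\partial_{t}\psi=\Big[-\frac{\hbar^{2}}{2m}\nabla^{2}+g\rho
+\kappa U_{\mathrm{dd}}\ast\rho+\gamma\rho^{3/2}\Big]\psi .
\label{GPE}
\end{equation}
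Here $\rho=|\psi|^{2}$, $g=4\pi\hbar^{2}a_{s}/m$, and $\gamma>0$. The Fourier
transform of $\kappa U_{\mathrm{dd}}$ is
$g\epsilon_{\mathrm{dd}}(3k_{x}^{2}/k^{2}-1)$, with
$\epsilon_{\mathrm{dd}}=a_{\mathrm{dd}}/a_{s}>1$. We measure density in units of
$\rho_{0}=[5g(\epsilon_{\mathrm{dd}}-1)/6\gamma]^{2}$, energy per atom in units of
$E_{0}=g(\epsilon_{\mathrm{dd}}-1)\rho_{0}/6$, and length in units of
$\hbar/\sqrt{2mE_{0}}$. The energy is then $E=G-N$, where $N=\int\rho$ and
\begin{gather}
G[\psi]=\int\left(|\nabla\psi|^{2}+W(|\psi|)\right)d\mathbf{r}+DU[\rho],
\label{G}\\
W(f)=f^{2}(1-f)^{2}(1+2f),\quad
D=\frac{9\epsilon_{\mathrm{dd}}}{\epsilon_{\mathrm{dd}}-1},\notag\\
U[\rho]=\int\frac{k_{x}^{2}}{k^{2}}\frac{|\hat{\rho}|^{2}d\mathbf{k}}{(2\pi)^{3}}
=\sup_{\varphi}\int\left(2\rho\,\partial_{x}\varphi-|\nabla\varphi|^{2}\right).
\label{U}
\end{gather}
Thus $G\geq0$ is the energy in excess of that of the bulk liquid, and $U$ is a
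convex quadratic form with $U[\rho]\leq\int\rho^{2}$. Stationary states with
chemical potential $\Omega=\lambda-1$ obey
\begin{equation}
\left[-\nabla^{2}+F^{\prime}(\rho)+2D\Phi\right]\psi=\lambda\psi ,
\label{EL}
\end{equation}
where $F(\rho)=\rho-3\rho^{2}+2\rho^{5/2}$ and
$\hat{\Phi}=k_{x}^{2}\hat{\rho}/k^{2}$.

Write $(y,z)=r(\sin\theta,\cos\theta)$, fix an integer $n\geq1$, and consider the
reflections in the plane $x=0$ and in the planes $\theta=j\pi/2n$, with $j$ an
integer. Let $S_{n}$ be the set of real $H^{1}$ functions invariant under all of
them. Let $X_{n}$ be the set of $H^{1}$ functions $\psi=u+iv$ whose real part
transforms like $x$ and whose imaginary part transforms like $\sin n\theta$. The
numerical input for the AVQD in Ref.~\cite{Li} belongs to $X_{1}$. Denote the
infima of $G$ at atom number $N$ over $H^{1}$, $S_{n}$, and $X_{n}$ by $e_{0}$,
$e_{S}$, and $e_{X}$. Since $|\psi|\in S_{n}$ for $\psi\in X_{n}$, we have
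$e_{0}\leq e_{S}\leq e_{X}$. We also put
\begin{equation}
\Lambda=\ln N,\qquad\Gamma(N)=KN^{5/7}\Lambda^{1/7},
\end{equation}
with $K>0$ defined after Eq.~(\ref{I}). Positive constants $c,C$ depend only on
$\epsilon_{\mathrm{dd}}$, and $o(1)$ refers to $N\to\infty$, uniformly in $n$.

\emph{Theorem 1.} Let $0<a_{s}<a_{\mathrm{dd}}$. There is
$N_{0}(\epsilon_{\mathrm{dd}})$ such that, for all $N\geq N_{0}$ and
$1\leq n\leq N^{2/7}\Lambda^{-2}$, the infimum $e_{X}$ is attained. Every
minimizer $\psi$ solves Eq.~(\ref{EL}) and has the following properties.

(a) It vanishes exactly on the $n$ straight lines $x=0$, $\sin n\theta=0$. Apart
from the crossing point when $n\geq2$, all zeros are nondegenerate, with winding
number $\pm1$.

(b) It is self-bound, with $\Omega=-1+o(1)$. The energies $e_{0}$, $e_{S}$,
$e_{X}$ all equal $(1+o(1))\Gamma$, and
\begin{equation}
e_{X}-e_{S}\leq CnN^{2/7}\Lambda^{19/14}.
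\label{cost}
\end{equation}

(c) It is not pinched off in the plane of the vortex lines:
$\int|\psi(0,y,z)|^{2}dydz\geq cN^{4/7}\Lambda^{-2/7}$.

\emph{Theorem 2.} Let $0\leq\beta\leq1$. Every $H^{1}$ solution of
Eq.~(\ref{GPE}) with $N$ atoms and $G\leq(1+\beta)\Gamma(N)$ has, at each time, at
least
\begin{equation}
\left[(1+\beta)^{-7/2}-o(1)\right]N
\label{together}
\end{equation}
atoms in a single ball of radius $N^{3/7}\Lambda^{1/2}$. The error is uniform in
the solution and in time.

For $n=1$, Theorem 1 gives the AVQD. The states of Theorem 1 satisfy the
hypothesis of Theorem 2 with $\beta=o(1)$. So does any perturbation of them,
symmetric or not, that changes $N$ by $o(N)$ and $G$ by $o(\Gamma)$.

We begin the proofs with two tools. First, the dilation
$\psi(\mathbf{r}/s)$ with $s\geq1$ preserves each class, multiplies the atom
number by $s^{3}$, and multiplies $G$ by at most $s^{3}$. Hence, in each class,
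\begin{equation}
G[\psi]\geq\frac{N^{\prime}}{N}\,e(N)\quad\text{if }
\int|\psi|^{2}=N^{\prime}\leq N.
\label{dil}
\end{equation}
Second, following Ref.~\cite{Modica}, we put $f=|\psi|$ and
\begin{equation*}
\sigma=2\int_{0}^{1}\sqrt{W},\qquad
T=\frac{2}{\sigma}\int_{0}^{\min(f,1)}\sqrt{W}\in[0,1].
\end{equation*}
The function $T$ is a smoothed indicator of the liquid, and
\begin{gather}
\sigma|\nabla T|\leq|\nabla f|^{2}+W,\qquad|\rho-T^{2}|\leq Cf\sqrt{W},\notag\\
T\leq C\rho,\qquad\rho+\rho^{5/2}\leq C(T^{2}+W).
\label{T}
\end{gather}
The first bound is the inequality of the means. The others follow by inspecting
$f\to0$, $f\to1$, and $f\to\infty$. We also use the sharp Sobolev inequality for
functions of bounded variation in the plane,
\begin{equation}
2\sqrt{\pi}\,\Vert h\Vert_{2}\leq\int|\nabla h|.
\label{Sob}
\end{equation}

The leading-order energy of a slender QD with cross-section area $B(x)\geq0$ is
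\begin{equation}
I[B]=\int\left(\alpha\sqrt{B}+bB^{\prime2}\right)dx,
\label{I}
\end{equation}
with $\alpha=2\sqrt{\pi}\sigma$ and $b=D\Lambda/14\pi$. We define $K$ by requiring
that $\Gamma$ be the infimum of $I$ at $\int B=N$. By scaling, $K$ does not depend
on $N$, and the infimum at $\int B=M$ is $\Gamma(M/N)^{5/7}$. It is positive
because $\int B\leq\max B^{1/2}\int\sqrt{B}$ and
$\max B^{5/2}\leq C\int\sqrt{B}\int B^{\prime2}$. Kn\"{u}pfer and Stantejsky
\cite{KS} derived this functional for magnetic domains with sharp interfaces,
assuming a bounded rescaled support. We need a version for diffuse interfaces
with no assumption on the support.

\emph{Lemma 1.} We have $e_{S}\leq(1+o(1))\Gamma$. If $\psi$ has $N$ atoms and
$G[\psi]\leq2\Gamma$, then
\begin{equation}
G[\psi]\geq(1-o(1))\,\Gamma\,(N/M_{\ast})^{2/7},
\label{low}
\end{equation}
where $M_{\ast}$ is the largest number of atoms in a ball of radius
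$N^{3/7}\Lambda^{1/2}$. In particular, $e_{0}$ and $e_{S}$ equal
$(1+o(1))\Gamma$.

\emph{Proof.} Fix $\varepsilon>0$, and let $R_{0}=N^{2/7}\Lambda^{-1/7}$ and
$\ell=N^{3/7}\Lambda^{2/7}$. Rearrangement, truncation, and mollification give an
even, smooth, compactly supported $R_{1}\geq0$, independent of $N$, for which
$R(x)=R_{0}R_{1}(x/\ell)$ and $B=\pi R^{2}$ satisfy $\int B=N$ and
$I[B]\leq(1+\varepsilon)\Gamma$. Take a monotone Lipschitz profile $w$ that rises
from $0$ to $1$ on a finite interval starting at $0$, with
$\int(w^{\prime2}+W(w))\leq(1+\varepsilon)\sigma$. The function $w(R(x)-r)$
belongs to every $S_{n}$ and has $(1-o(1))N$ atoms. Its local energy is at most
$(1+\varepsilon+o(1))\alpha\int\sqrt{B}$.

Its density is an average of indicators of the bodies
$r<\tilde{R}\equiv(R-h)_{+}$, $h\geq0$. By convexity, it suffices to bound $U$ for
these bodies. With $\tilde{B}=\pi\tilde{R}^{2}$, the transform of
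$\partial_{x}\rho$ in $(y,z)$ at wavenumber $q$ is
$\tilde{B}^{\prime}J_{0}(q\tilde{R})$. For $q>1/\ell$ we use $k^{-2}\leq q^{-2}$.
For $q<1/\ell$ we bound the full transform by $\int|\tilde{B}^{\prime}|$ and
integrate $k^{-2}$. This gives
\begin{align*}
U&\leq\int\frac{\tilde{B}^{\prime2}}{2\pi}\Big(\ln\frac{\ell}{\tilde{R}}+C\Big)dx
+\frac{1}{4\pi\ell}\Big(\int|\tilde{B}^{\prime}|\Big)^{2}\\
&\leq\frac{\Lambda}{14\pi}\int B^{\prime2}dx+o(\Gamma),
\end{align*}
because $\tilde{R}^{2}\ln(R_{0}/\tilde{R})\leq R_{0}^{2}$ and
$R_{0}^{4}/\ell=O(\Gamma/\Lambda)$. Equation (\ref{dil}) now yields the upper
bound, as $\varepsilon$ is arbitrary.

For the lower bound we decompose the kernel into discs, in the spirit of
Ref.~\cite{FdL}. Let $s_{1}=N^{2/7}$ and $s_{2}=N^{3/7}$. A disc of radius $s$ has
the transform $\hat{1}_{s}=2\pi sJ_{1}(qs)/q$. Since $|\hat{1}_{s}|\leq\pi s^{2}$
and $\int_{0}^{\infty}J_{1}^{2}(t)dt/t=1/2$,
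\begin{equation*}
J(q)\equiv\frac{1}{2\pi}\int_{s_{1}}^{s_{2}}
\frac{|\hat{1}_{s}|^{2}}{\pi s^{2}}\frac{ds}{s}
\leq\min\{q^{-2},s_{2}^{2}\}.
\end{equation*}
Hence $k_{x}^{2}/k^{2}\geq J(q)k_{x}^{2}/(1+s_{2}^{2}k_{x}^{2})$. Let $Q$ be the
disc of radius $s$ centered at a point $\xi$ of the $(y,z)$ plane. Define
functions of $(x,\xi)$ by
\begin{equation*}
A=\int_{Q}\rho,\quad a=\int_{Q}T^{2},\quad
\tilde{A}=\frac{e^{-|x|/s_{2}}}{2s_{2}}\ast A,
\end{equation*}
where the convolution is in $x$. Write
$\langle\cdot\rangle=\int dx\int d^{2}\xi/\pi s^{2}$, so that
$\langle A\rangle=N$. As $\ln(s_{2}/s_{1})=\Lambda/7$, Plancherel's theorem shows
that, for some $s\in[s_{1},s_{2}]$,
\begin{equation}
DU\geq b\,\langle(\partial_{x}\tilde{A})^{2}+s_{2}^{-2}(A-\tilde{A})^{2}\rangle .
\label{dip}
\end{equation}
Fix this $s$, and apply Eq.~(\ref{Sob}) to $T$ cut off outside $Q$. After
integration over $x$ and $\xi$, the jump on $\partial Q$ contributes
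$(2/s)\int T\leq CN/s_{1}$. Therefore
\begin{equation}
\alpha\langle\sqrt{a}\rangle\leq G-DU+CN^{5/7}.
\label{surf}
\end{equation}

To combine these bounds, put $\tau=N^{4/7}\Lambda^{-1/2}$ and
$\zeta=|A-a|+(A-\tilde{A})^{2}/\tau$. Equations (\ref{T}) and (\ref{dip}) give
\begin{equation*}
\langle\zeta\rangle\leq C\sqrt{NG}+s_{2}^{2}G/(b\tau)\leq CN\Lambda^{-5/14}.
\end{equation*}
Since $|\tilde{A}-a|\leq\tau/2+\zeta$, the function $B=(\tilde{A}-\tau)_{+}$
satisfies
\begin{align*}
\sqrt{B}&\leq\sqrt{a}+\sqrt{(\zeta-\tau/2)_{+}}\leq\sqrt{a}+\zeta/\sqrt{\tau},\\
a-B&\leq\min(a,3\tau/2)+\zeta\leq\sqrt{2\tau a}+\zeta .
\end{align*}
Together with Eqs.~(\ref{dip}) and (\ref{surf}), this implies
\begin{equation}
\langle B\rangle\geq N-CN\Lambda^{-3/28},\quad
\int I[B]\frac{d^{2}\xi}{\pi s^{2}}\leq G+CN^{5/7}.
\label{B}
\end{equation}
At fixed $\xi$, each connected component of $\{B>0\}$ has length at most
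$N/\tau=N^{3/7}\Lambda^{1/2}$. Since $\tilde{A}$ is an average of translates of
$A$, the integral $M$ of $B$ over the component is at most $M_{\ast}$. The
component thus contributes at least
$\Gamma(M/N)^{5/7}\geq\Gamma N^{-5/7}M_{\ast}^{-2/7}M$ to $I[B]$. Summing over
components, integrating over $\xi$, and using Eq.~(\ref{B}) proves
Eq.~(\ref{low}). $\square$

Theorem 2 follows at once. By Theorem 3.1 of Ref.~\cite{Luo}, every $H^{1}$ input
generates a unique global solution that conserves $N$ and $E$, and hence $G$.
Applying Eq.~(\ref{low}) at each time gives Eq.~(\ref{together}).

Next we show that a minimizing sequence can lose compactness only by paying the
cost of splitting.

\emph{Lemma 2.} Let $Z$ be $S_{n}$ or $X_{n}$. If its infimum satisfies
$e_{Z}(N)<2e_{0}(N/2)$, then it is attained.

\emph{Proof.} A minimizing sequence $\psi_{j}$ is bounded in $H^{1}$. Along a
subsequence it converges weakly and almost everywhere to some $\psi\in Z$, and
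$\omega_{j}=\psi_{j}-\psi$ has atom number tending to some $N_{2}\leq N$. Then
$\psi$ has $N-N_{2}$ atoms, and
\begin{equation*}
G[\psi_{j}]=G[\psi]+G[\omega_{j}]+\text{(terms tending to 0)}.
\end{equation*}
For the local terms this is the Brezis-Lieb lemma \cite{BL}. For $U$ it holds
because $\psi^{\ast}\omega_{j}\to0$ strongly and $|\omega_{j}|^{2}\to0$ weakly in
$L^{2}$.

Fix $h>0$, and consider a layer of half-width $h$ around a plane through the
origin. Averaged over orientations, it contains
$\int|\omega_{j}|^{2}\min(1,h/|\mathbf{r}|)$ atoms of $\omega_{j}$. This tends to
zero, since $\omega_{j}\to0$ in $L_{\mathrm{loc}}^{2}$. Choose such nearly empty
layers and cut $\omega_{j}$ off smoothly and symmetrically inside them. This
leaves two pieces at distance at least $h$, and raises $G$ by an amount tending
to zero. The pieces have equal atom numbers, because $|\omega_{j}|$ is invariant
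under $\mathbf{r}\to-\mathbf{r}$. Their dipolar interaction is
$O(N^{2}/h^{3})$. Letting $j\to\infty$ and then $h\to\infty$, we obtain from
Eq.~(\ref{dil})
\begin{equation*}
e_{Z}(N)\geq\frac{N-N_{2}}{N}e_{Z}(N)+\frac{N_{2}}{N}\,2e_{0}(N/2).
\end{equation*}
Hence $N_{2}=0$, and $\psi$ is a minimizer. $\square$

The operator in Eq.~(\ref{EL}) preserves the symmetries, so a minimizer in either
class solves that equation. Elliptic regularity and the $L^{p}$ boundedness of
$\rho\mapsto\Phi$ for $1<p<\infty$ show that $\psi\in C^{2}$ and that the
potential is bounded. Multiplying Eq.~(\ref{EL}) by $\psi^{\ast}$, integrating,
and using $|\rho F^{\prime}|\leq C(f\sqrt{W}+W)$, we find
\begin{equation}
|\lambda|\leq C\big(\sqrt{G/N}+G/N\big).
\label{lam}
\end{equation}
By Lemma 1, $2e_{0}(N/2)=(2^{2/7}+o(1))\Gamma$. Therefore $e_{S}$ is attained for
large $N$.

We now estimate the cost of a nodal plane. Put
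\begin{equation*}
\eta=e_{S}/N=(K+o(1))N^{-2/7}\Lambda^{1/7}.
\end{equation*}
For a nonnegative $f\in S_{n}$ with $N$ atoms, let $\mathcal{E}(x)$, $\nu(x)$, and
$p(x)$ be the integrals of $|\nabla f|^{2}+W$, $\rho$, and $T^{2}$ over the
$(y,z)$ plane. The liquid area $p$ is an even, continuous function.
Equations (\ref{T}) and (\ref{Sob}) give
\begin{equation}
|p^{\prime}|\leq C\mathcal{E},\quad p\leq C\mathcal{E}^{2},\quad
cp\leq\nu\leq C(p+\mathcal{E}).
\label{slice}
\end{equation}

Remove the slab $|x|<l$ and join the two remaining parts, obtaining
$f_{l}=f(|x|+l,y,z)\in S_{n}$. This cannot increase $U$. Indeed, the optimal
$\varphi$ in Eq.~(\ref{U}) for $f_{l}^{2}$ is odd in $x$, so it vanishes at $x=0$.
Moving its halves apart and inserting zero in the slab gives a trial function for
$f^{2}$ with the same value. (Related reflection inequalities appear in
Refs.~\cite{LopesMaris,Luo}.) Thus
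$G[f]\geq G[f_{l}]+\int_{-l}^{l}\mathcal{E}$. Applying Eq.~(\ref{dil}) to $f_{l}$,
we arrive at
\begin{equation}
\int_{-l}^{l}(\mathcal{E}-\eta\nu)\,dx\leq G[f]-e_{S}\quad\text{for all }l>0.
\label{slab}
\end{equation}

\emph{Lemma 3.} There is $c>0$ such that, for large $N$, the condition
$p(0)\leq c\eta^{-2}$ implies $G[f]\geq e_{S}+c\eta^{-2}$.

\emph{Proof.} Let $p_{\ast}=c_{1}\eta^{-2}$. Wherever $p\leq p_{\ast}$,
Eq.~(\ref{slice}) gives $\eta\nu\leq C(\sqrt{c_{1}}+\eta)\mathcal{E}$. We fix
$c_{1}$ so small that this is at most $\mathcal{E}/2$. Suppose that
$p(0)\leq p_{\ast}/2$. If $p$ first reaches $p_{\ast}$ at $x=l$, then
Eqs.~(\ref{slab}) and (\ref{slice}) yield
\begin{equation*}
G[f]-e_{S}\geq\int_{0}^{l}\mathcal{E}\,dx\geq p_{\ast}/2C.
\end{equation*}
If $p$ never reaches $p_{\ast}$, then $e_{S}=\eta\int\nu\leq G[f]/2$. In that case
$G[f]-e_{S}\geq e_{S}\gg\eta^{-2}$. $\square$

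Vortex lines are much cheaper than this.

\emph{Lemma 4.} For large $N$ and $n\leq N^{2/7}\Lambda^{-2}$, we have
$e_{X}\leq e_{S}+CnN\eta^{5/2}\Lambda$.

\emph{Proof.} Let $f\geq0$ attain $e_{S}$. We first bound its central
cross-section. Put $l_{0}=\delta/\eta$, with a small constant $\delta$, and
$\bar{p}=\max_{|x|\leq l_{0}}p$. The right-hand side of Eq.~(\ref{slab}) now
vanishes, so Eq.~(\ref{slice}) gives
\begin{equation}
\int_{-l}^{l}\mathcal{E}\,dx\leq C\eta\bar{p}\,l\quad\text{for }l\leq l_{0}.
\label{center}
\end{equation}
Average $T$ over $|x|<l_{0}$, and mollify the result on the scale $l_{0}$ to obtain
a function $h(y,z)\in[0,1]$. It obeys $\Vert h\Vert_{2}^{2}\leq\bar{p}$ and
$|\nabla h|\leq C/l_{0}$. By Eqs.~(\ref{T}) and (\ref{center}), it also obeys
\begin{equation*}
\Vert\nabla h\Vert_{1}\leq C\eta\bar{p},\qquad
\Vert T(x,\cdot)-h\Vert_{1}\leq C\delta\bar{p}
\end{equation*}
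for $|x|\leq l_{0}$. Comparison with the slice where $p=\bar{p}$ shows that
$\int Th\,dydz\geq(1-C\delta)\bar{p}$ for these $x$. We fix $\delta$ so small that
$\int\rho h\,dydz\geq c\bar{p}$ follows.

Let $\varphi=\vartheta(x)h$, where $\vartheta$ is odd, rises linearly from $0$ to
$1$ on $[0,l_{0}]$, and falls linearly to $0$ over a further distance
$\eta^{-3/2}$. Then
\begin{equation*}
\int\rho\,\partial_{x}\varphi\geq2c\bar{p}-N\eta^{3/2},\qquad
\int|\nabla\varphi|^{2}\leq C\eta^{1/2}\bar{p}.
\end{equation*}
If $c\bar{p}\geq N\eta^{3/2}$, inserting the best multiple of $\varphi$ in
Eq.~(\ref{U}) gives $\eta N\geq DU\geq\bar{p}/(C\eta^{1/2})$. So in either case
\begin{equation}
\bar{p}\leq CN\eta^{3/2}.
\label{pbar}
\end{equation}

We now imprint the vortices. Let $y_{1},\dots,y_{n}$ be the coordinates normal to
the $n$ planes on which $\sin n\theta=0$, and let $d=\min_{j}|y_{j}|$. Define
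\begin{gather*}
Y=\mathrm{sgn}(\sin n\theta)\,\min(d,l_{0})\,(1-|x|/l_{0})_{+},\\
\chi=\frac{x+iY}{\max(1,|x+iY|)}.
\end{gather*}
Then $f\chi\in X_{n}$, and $\chi=\mathrm{sgn}\,x$ for $|x|\geq l_{0}$. Since
$|\nabla Y|\leq2$, we have for $|x|<l_{0}$
\begin{equation}
|\nabla\chi|^{2}+1-|\chi|^{2}\leq\frac{C}{l_{0}^{2}}
+\sum_{j=1}^{n}\frac{C}{1+x^{2}+y_{j}^{2}}.
\label{chi}
\end{equation}
Put $\rho_{1}=\rho(|\chi|^{2}-1)$, so that $-\rho\leq\rho_{1}\leq0$. As in
Ref.~\cite{LM}, we multiply Eq.~(\ref{EL}) by $f(|\chi|^{2}-1)$ and integrate. The
terms containing $\Phi$ cancel, leaving
\begin{align*}
G[f\chi]&-e_{S}=\int\left(\rho|\nabla\chi|^{2}+\lambda\rho_{1}\right)
+DU[\rho_{1}]\\
&+\int\left[F(\rho+\rho_{1})-F(\rho)-F^{\prime}(\rho)\rho_{1}\right].
\end{align*}
Use $F^{\prime\prime}\leq C\sqrt{\rho}$, $U[\rho_{1}]\leq\int\rho_{1}^{2}$, and
Eqs.~(\ref{T}) and (\ref{lam}). Both the added energy and the number of lost atoms
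are then at most
\begin{equation*}
\Delta\equiv C\int(T^{2}+W)\left(|\nabla\chi|^{2}+1-|\chi|^{2}\right)d\mathbf{r}.
\end{equation*}

On each line in the $y_{j}$ direction,
$T^{2}\leq\int|\partial_{y_{j}}T|\,dy_{j}$. Consequently,
\begin{equation*}
\int\frac{T^{2}+W}{1+x^{2}+y_{j}^{2}}\,dydz
\leq\frac{C\mathcal{E}(x)}{\sqrt{1+x^{2}}}.
\end{equation*}
By Eq.~(\ref{center}) and integration by parts, the integral of this over
$|x|<l_{0}$ is at most $C\eta\bar{p}\ln l_{0}$. The first term in
Eq.~(\ref{chi}) contributes at most $C\eta\bar{p}$. With Eq.~(\ref{pbar}), we get
$\Delta\leq CnN\eta^{5/2}\Lambda=o(N)$. Finally, Eq.~(\ref{dil}) gives
$e_{X}\leq(e_{S}+\Delta)/(1-\Delta/N)\leq e_{S}+C\Delta$. $\square$

\emph{Proof of Theorem 1.} Lemma 4 is Eq.~(\ref{cost}). In the stated range of
$n$, it gives
\begin{equation}
e_{X}-e_{S}\leq CN^{4/7}\Lambda^{-9/14}=o(\eta^{-2}),
\label{gap}
\end{equation}
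since $\eta^{-2}$ is of order $N^{4/7}\Lambda^{-2/7}$. Hence
$e_{X}=(1+o(1))\Gamma<2e_{0}(N/2)$, and Lemma 2 provides a minimizer. Let
$\psi=u+iv$ be any minimizer. Lemma 1 and Eq.~(\ref{lam}) complete (b).

Lemma 3 for $f=|\psi|$, together with Eq.~(\ref{gap}), forces $p(0)>c\eta^{-2}$.
This proves (c). As $u$ vanishes at $x=0$, it also proves that $v\not\equiv0$.

Suppose that $u\equiv0$. Then $\psi$ vanishes on the plane $y=0$, and consists of
two mirror-image halves with $N/2$ atoms each. Let $\hat{\rho}_{+}(k_{x},y,k_{z})$
be the partial Fourier transform of the density in $y>0$, and let
$q^{2}=k_{x}^{2}+k_{z}^{2}$. The kernel of $(k_{y}^{2}+q^{2})^{-1}$ is
$e^{-q|y-y^{\prime}|}/2q$, so the cross term in $U$ equals
\begin{equation*}
\int\frac{dk_{x}dk_{z}}{(2\pi)^{2}}\frac{k_{x}^{2}}{q}
\Big|\int_{0}^{\infty}e^{-qy}\hat{\rho}_{+}\,dy\Big|^{2}\geq0 .
\end{equation*}
It follows that $e_{X}\geq2e_{0}(N/2)$, a contradiction. Thus $u\not\equiv0$.

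The function $\mathrm{sgn}(x)|u|+i\,\mathrm{sgn}(\sin n\theta)|v|$ belongs to
$X_{n}$ and has the same density and kinetic energy as $\psi$. It is therefore a
minimizer too, and its real and imaginary parts solve a linear Schr\"{o}dinger
equation with a bounded real potential. By the strong maximum principle, $|u|>0$
for $x\neq0$, and $|v|>0$ off the $n$ planes $\sin n\theta=0$. This identifies the
zero set. By Hopf's lemma, $\partial_{x}u\neq0$ at $x=0$, and the normal
derivative of $v$ is nonzero on each of these planes, away from their common axis
if $n\geq2$. At the zeros in question $\nabla u$ and $\nabla v$ are thus nonzero
and orthogonal, which proves (a). $\square$

The signs of $u$ and $v$ also show that, for $n\geq2$, the vorticity points
alternately toward and away from the center on the $2n$ rays of the star.

Two numerical observations of Ref.~\cite{Li} can be compared with these results.
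First, imaginary-time integration produced no states with winding number
$S\geq2$. The inputs with odd $S$ all lie in $X_{1}$, which that flow preserves.
By Theorem 1, every minimizer in this class has unit winding at large $N$,
although excited states with larger $S$ are not ruled out.

Second, the angular momentum per atom was found to be twice the aspect ratio
$\mathcal{A}$. The following estimate, which is not rigorous and is not used
above, accounts for this. For a stationary current $\mathbf{j}$, the condition
$\nabla\cdot\mathbf{j}=0$ gives $L_{z}=-2\int yj_{x}\,d\mathbf{r}$. Treat the middle
of a slender AVQD as a filled cylinder of radius $R$. Along a line parallel to $x$
the phase changes by $-\pi\,\mathrm{sgn}\,y$, so
$L_{z}\approx2\pi\int_{r<R}|y|\,dydz=8\pi R^{3}/3$. For a spheroid,
$N=4\pi R^{3}/3\mathcal{A}$, and hence $L_{z}/N\approx2\mathcal{A}$.

\emph{Conclusion} We have proved that AVQDs exist in free space for every
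$0<a_{s}<a_{\mathrm{dd}}$ and all sufficiently large $N$. This includes the range
$a_{s}<12a_{0}$, where none were found at the simulated atom numbers. They belong
to a family of self-bound vortex stars with an exactly known zero set, in which
the number of lines can grow as $N^{2/7}/(\ln N)^{2}$. For all these states,
fragmentation is excluded at all times, with no symmetry assumed for the
perturbation.

Several questions remain open. Our threshold $N_{0}$ is not explicit, so the
theorems do not locate the numerical boundaries of Ref.~\cite{Li}, and they omit
three-body losses. We have also not proved orbital stability. The symmetries of
$X_{n}$ involve complex conjugation and are not preserved in real time, and
Theorem 2 does not prevent the vortex lines from moving, reconnecting, or leaving
the QD. Controlling this motion, and constructing the vortex-antivortex-vortex
states of Ref.~\cite{Li} rigorously, are natural next steps.

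\end{document}
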